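\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{proof}{{\sl Proof:}}{\hfill{$\square$}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\mF{{\mathcal F}}
\def\mO{{\mathcal O}}
\def\sX{{\mathsf X}}
\def\sY{{\mathsf Y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title{Decoding the One-Point Codes of a Garcia-Stichtenoth Tower
on Arbitrary Memoryless Channels and up to the Order Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-point codes of the Garcia-Stichtenoth tower over $\F_{q^2}$ can be
decoded up to half their order bound by majority voting, and up to the
thresholds of Guruswami-Sudan and Koetter-Vardy by interpolation. This
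article gives a soft-decision decoder for one-point codes whose success is
governed by the log-likelihood of the sent word. It works in every
characteristic and has cubic complexity over a fixed field. For the tower it
has two consequences, both up to a relative loss of $12/\ln q$. After a
random affine change of each coordinate, the codes can be decoded on every
discrete memoryless channel with at most twice the redundancy that Shannon's
theorem requires for uniform inputs. With no change at all, they correct $t$
random and $s$ adversarial errors whenever $t+2s$ is below the order bound.
The second statement is optimal apart from the constant $12$.
\end{abstract}

\section*{Introduction}

Let $F$ be a function field of genus $g$ with finite full constant field $\F$,
and let $Q,P_1,\dots,P_n$ be distinct rational places. Write
$0=\lambda_0<\lambda_1<\cdots$ for the pole orders of the functions that are
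regular away from $Q$. Evaluation at $P_1,\dots,P_n$ maps the Riemann-Roch
space $L(kQ)$ onto a code $E_k$, and we write $C_\ell$ for the dual of
$E_{\lambda_\ell}$. Both are called {\it one-point codes}. If $\nu_j$ counts
the ordered pairs of pole orders with sum $\lambda_j$, then the minimum
distance of $C_\ell$ is at least the {\it order bound}
$$\delta_\ell=\min\{\nu_j:j>\ell\},$$
which lies between $\ell+2-g$ and $\ell+2$. The bound originates in a decoder:
majority voting corrects any $\lfloor(\delta_\ell-1)/2\rfloor$ errors
\cite{FR,HLP}.

The main example is the tower of Garcia and Stichtenoth \cite{GS} over
$\F=\F_{q^2}$,
$$\mF^m=\F_{q^2}(x_1,\dots,x_m),\qquad
x_{j+1}^q+x_{j+1}=\frac{x_j^q}{x_j^{q-1}+1},$$
where $Q$ is the only pole of $x_1$. We evaluate at any set of rational places
that includes those over $x_1=a$ with $a^q+a\neq0$, so that
\begin{equation}\label{eq:tower}
n\geq(q-1)q^m,\qquad g+1\leq q^m,\qquad \lambda_1\leq q^{m-1}.
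\end{equation}
Bras-Amor\'os and O'Sullivan computed $\delta_\ell$ for these codes in
\cite{BO}.

A code can in principle correct about twice as many random errors as arbitrary
ones, if its alphabet is large \cite{RU}. For the codes of the tower no
efficient decoder in the literature comes close to this. For rate $R$, the
algorithm of Guruswami and Sudan \cite{GuSu} stops at a fraction $1-\sqrt R$ of
errors, and power decoding \cite{PRS,Pa} does not go further. Consider more
generally a memoryless channel with uniform input $\sX\in\F$ and output $\sY$,
and let $p(\sX|\sY)$ be the posterior probability of the symbol that was sent.
The soft-decision decoder of Koetter and Vardy \cite{KV,MT} stops at the rate
$\E\,p(\sX|\sY)$. The Shannon limit for uniform inputs is $1-H$, where
$H=-\E\log_{q^2}p(\sX|\sY)$.

Our purpose is to replace the likelihood in the Koetter-Vardy threshold by its
logarithm. Put $\varepsilon_q=12/\ln q$, and write $a^+=\max(a,0)$ and
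$\log^+a=\log\max(a,1)$. For fixed $q$ we obtain a deterministic decoder that
uses $O(n^3)$ operations and fails with exponentially small probability in
each of the following situations.
\begin{itemize}
\item The channel is an arbitrary discrete memoryless channel, each coordinate
of $E_k$ has undergone a random affine change known to the decoder, and the
rate is at most $K-\varepsilon_q$, where
$$K=\E\log_q^+\bigl(q\,p(\sX|\sY)\bigr)\geq1-2H.$$
\item A word of $C_\ell$ suffers $t$ erasures or errors, in arbitrary
positions and with random error values. An adversary who sees the result then
changes $s$ symbols, and
$$t+2s\leq\delta_\ell-\varepsilon_qn.$$
\end{itemize}
The first statement applies even when nearly all the symbols arrive wrong. For
instance, let $q$ be a power of two and send the bits of each symbol through a
binary symmetric channel with crossover probability $0<\beta<1/2$. As $q$
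grows the Koetter-Vardy rate tends to $0$, whereas $K\geq1-2H_2(\beta)$, with
$H_2$ the binary entropy. Both statements follow from
Theorem~\ref{th:decoder}, which holds for any function field with enough
rational places.

The decoder interpolates a polynomial in the unknown function and in its Hasse
derivatives. This device, together with the backward Taylor formula on which it
rests, is due to Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ}.
They used it to list decode Reed-Solomon codes over prime fields up to
capacity; see also \cite{Je,HKS}. The resulting differential equation is solved
there by the method of \cite{Ko}, which needs a characteristic that grows with
the dimension of the code. That is not available in a tower. Nor is the
difficulty only technical, since in characteristic two the lists can be
superpolynomial \cite{Zhu}. We solve no differential equation. We show instead
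that, under random noise, the $F$-span of all the interpolating polynomials
contains a power of $Y-f$, where $f$ is the function that was sent. The mixture
of random and adversarial errors was studied in \cite{BCDZ} for interleaved and
folded Reed-Solomon codes and for multiplicity codes. Capacity had been
approached with the tower by changing the code, through folding and subcodes
\cite{GX} or the $(U|U+V)$ construction \cite{MT}.

The results are asymptotic. They are empty unless $q>e^{12}$, the constant in
$O(n^3)$ is $e^{O(q)}$, and the loss $\varepsilon_qn$ exceeds the difference
between the order bound and the Goppa bound. We do not know whether the factor
$2$ in $1-2H$ can be removed, and we prove nothing about list decoding of
purely adversarial errors.

Section~\ref{sec:derivatives} introduces the polynomials in the derivatives
and Section~\ref{sec:interpolation} shows that they can interpolate any soft
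information. Section~\ref{sec:span} studies their span under random noise. The
decoder is given in Section~\ref{sec:decoder} and it is applied to the tower in
Section~\ref{sec:tower}.

\section{Differential polynomials}
\label{sec:derivatives}

Until Section~\ref{sec:tower} the function field $F$ is arbitrary, and $k$ and
$d$ are integers with
\begin{equation}\label{eq:standing}
0\leq k\leq n,\quad d\geq12,\quad n\geq20d(g+1),\quad n\geq3d^2\lambda_1,
\quad n\geq e^{9d}.
\end{equation}
We refer to \cite{St} for function fields and to \cite{Go} for Hasse
derivatives. Let $A$ be the ring of functions that are regular away from $Q$,
let $\rho=-v_Q$, and fix $x\in A$ with $\rho(x)=\lambda_1\leq g+1$. By
minimality $x$ is not a power of another function with exponent the
characteristic, so it is separating. It takes each value in at most
$\lambda_1$ places. Hence
\begin{equation}\label{eq:field}
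|\F|\geq n/\lambda_1\geq3d^2.
\end{equation}
Let $D^{(j)}$ be the Hasse derivatives with respect to $x$, and put
$\kappa=9g+1$.

\begin{lemma}\label{lem:delta}
There is a non-zero $\Delta\in A$ with $\rho(\Delta)\leq9g$ that vanishes at
every place $P\neq Q$ ramified over $\F(x)$, and such that the operators
$\partial_j=\Delta^jD^{(j)}$ satisfy $\partial_j\mO_P\subseteq\mO_P$ for
$P\neq Q$ and $\rho(\partial_jh)\leq\rho(h)+j\kappa$ for $h\in F$.
\end{lemma}

\begin{proof}
The different $\Diff=\sum r_PP$ of $F/\F(x)$ has degree
$2g-2+2\lambda_1\leq4g$. The divisor $(2\deg\Diff+g)Q-2\Diff$ has degree $g$,
so its Riemann-Roch space contains some $\Delta\neq0$. Then
$v_P(\Delta)\geq2r_P$ for $P\neq Q$, and $\rho(\Delta)\leq9g-2r_Q$.

Let $\theta$ be a local parameter at a place $P$, and put
$\eta=\sum_{j\geq1}D^{(j)}(\theta)S^j\in F[[S]]$. The chain rule reads
\begin{equation}\label{eq:chain}
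\sum_{j\geq0}D^{(j)}(h)S^j=\sum_{l\geq0}D^{(l)}_\theta(h)\eta^l.
\end{equation}
Apply it to $\xi=x$ if $P\neq Q$ and to $\xi=1/x$ if $P=Q$. The elements
$a_l=D_\theta^{(l)}\xi$ lie in $\mO_P$, we have $v_P(a_1)=r_P$, and
$\sum_{l\geq1}a_l\eta^l\in S\mO_P[[S]]$. With $\eta=a_1\eta'$ and $S=a_1^2S'$
this becomes
$$\eta'+\sum_{l\geq2}a_la_1^{l-2}(\eta')^l\in S'\mO_P[[S']].$$
By induction on the coefficients, $\eta'\in S'\mO_P[[S']]$. So the coefficient
of $S^j$ in $\eta^l$ has valuation at least $-2jr_P$, and it is zero for $l>j$.
Now (\ref{eq:chain}) gives
$$v_P(D^{(j)}h)\geq\min_{l\leq j}v_P(D^{(l)}_\theta h)-2jr_P.$$
The operator $D_\theta^{(l)}$ preserves $\mO_P$ and lowers $v_P$ by at most
$l$. Both claims follow.
\end{proof}

The Leibniz rule $\partial_j(uh)=\sum_l\partial_l(u)\partial_{j-l}(h)$ is
inherited from the $D^{(j)}$. We call an index $i$ {\it good} if
$\Delta(P_i)\neq0$. All but at most $9g$ indices are good.

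For $c=(c_0,\dots,c_{d-1})\in\N_0^d$ put
$$|c|=\sum_jc_j,\qquad\langle c\rangle=\sum_jjc_j,\qquad
\|c\|=|c|+\langle c\rangle.$$
Let $V_W\subseteq F[Y_0,\dots,Y_{d-1}]$ be the $F$-span of the monomials $Y^c$
with $\|c\|\leq W$. Let $V=V_{2d^2}$ and $N=\dim V$. From now on $z=e^{-1/d}$,
so that $z^l/(1-z^l)\leq d/l$. We have
\begin{equation}\label{eq:N}
N\leq z^{-2d^2}\prod_{j\geq1}(1-z^j)^{-1}
=\exp\Bigl(2d+\sum_{l\geq1}\frac{z^l}{l(1-z^l)}\Bigr)\leq e^{4d}.
\end{equation}
For $\Phi=\sum a_cY^c\in V$ and $h\in F$ write
$\Phi[h]=\Phi(\partial_0h,\dots,\partial_{d-1}h)$. For $P\neq Q$ and $y\in\F$
define
\begin{align*}
\rho(\Phi)&=\max_c\bigl(\rho(a_c)+k|c|+\kappa\langle c\rangle\bigr),\\
v_P(\Phi)&=\min_cv_P(a_c),\\
w_{i,y}(\Phi)&=\min\{v_{P_i}(\Phi[h]):h\in\mO_{P_i},\ h(P_i)=y\}.
\end{align*}
Lemma~\ref{lem:delta} shows that $w_{i,y}(\Phi)\geq v_{P_i}(\Phi)$ and that
$\rho(\Phi[f])\leq\rho(\Phi)$ for $f\in L(kQ)$.

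If $i$ is good, then $T=x-x(P_i)$ is a local parameter at $P_i$. Given
$y\in\F$, put
$$X_j=(-T/\Delta)^jY_j,\qquad Z_j=X_0+\dots+X_j-y.$$
The passage from the $X_j$ to the $Z_j$ is triangular with constant
coefficients. So for each $W$ the $X^c$ and the $Z^c$ with $\|c\|\leq W$ span
the same vector space over $\F$.

\begin{lemma}\label{lem:local}
If $i$ is good and $\Phi=\sum b_cZ^c\in V$, then
$w_{i,y}(\Phi)=\min_c(v_{P_i}(b_c)+\|c\|)$.
\end{lemma}

\begin{proof}
Let $h=y+\sum_{a\geq1}h_aT^a$. From
$\sum_{l\leq j}(-1)^l\binom al=(-1)^j\binom{a-1}j$ we get
$$Z_j[h]=(-1)^j\sum_{a\geq1}\binom{a-1}jh_aT^a
=(-1)^jh_{j+1}T^{j+1}+\cdots.$$
Suppose $\Phi\neq0$ and let $w$ be the minimum in the statement. Then
$v_{P_i}(\Phi[h])\geq w$, and the coefficient of $T^w$ in $\Phi[h]$ is a
non-zero polynomial in $h_1,\dots,h_d$ of degree at most $2d^2$. By
(\ref{eq:field}) it is non-zero for some $h\in\F[T]$ with constant term $y$.
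\end{proof}

\section{Interpolation of soft information}
\label{sec:interpolation}

In this section we adapt the interpolation of \cite{BCPZZ} to function fields
and to multiplicities that are logarithms of likelihoods.

A {\it weight} is a function $\F\to[0,1]$ whose values add up to at most $1$.
The decoder will receive an $n$-tuple of weights $\pi=(\pi_1,\dots,\pi_n)$. The
{\it score} of $f\in L(kQ)$ is
$$\sigma(f,\pi)=\sum_{i=1}^n\ln^+\bigl(d\,\pi_i(f(P_i))\bigr).$$
Put $\mu_i(y)=\lfloor d\ln^+(d\,\pi_i(y))\rfloor$ if $i$ is good and
$\mu_i(y)=0$ otherwise. These multiplicities are at most
$M=\lfloor d\ln d\rfloor$. For real $\tau$, let $I_\tau(\pi)$ be the
$\F$-vector space of those $\Phi\in V$ that have coefficients in $A$ and
satisfy
$$\rho(\Phi)\leq\tau,\qquad w_{i,y}(\Phi)\geq\mu_i(y)\mbox{ for all }i,y.$$

\begin{lemma}\label{lem:vanish}
Let $f\in L(kQ)$ and $\tau\leq d\,\sigma(f,\pi)-dn+g$. Then $\tau<Mn$, and
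$\Phi[f]=0$ for every $\Phi\in I_\tau(\pi)$.
\end{lemma}

\begin{proof}
Since $dg\leq n/20$,
$$Mn\geq\sum_i\mu_i(f(P_i))\geq d\,\sigma(f,\pi)-n-9gd\ln d>\tau.$$
So the function $\Phi[f]\in A$ has more zeros than poles.
\end{proof}

\begin{theorem}\label{th:interpolation}
Let $\tau_0=d(k\ln d+5n)$. Then $I_{\tau_0}(\pi)\neq0$ for every $\pi$.
\end{theorem}

\begin{proof}
We look for $\Phi$ in $V_W$, for an integer $0\leq W\leq2d^2$ to be chosen.
Sums over $c$ range over $\|c\|\leq W$, and we write $b=W-\|c\|$. Note that
$2d^2\kappa+g\leq dn$. By Riemann's inequality, the $\Phi\in V_W$ with
coefficients in $A$ and $\rho(\Phi)\leq\tau_0$ form a space of dimension
greater than $\sum_c(\tau_0-dn-k|c|)$.

Let us count the conditions imposed by a good index $i$; the other indices
impose none. With $\mO=\mO_{P_i}$, consider the modules
\begin{align*}
\mathcal A&=\bigoplus_c\mO Y^c=\bigoplus_cT^{-\langle c\rangle}\mO X^c,\\
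\mathcal B&=\bigoplus_cT^{M-W}\mO X^c=\bigoplus_cT^{M-W}\mO Z^c,\\
\mathcal C_y&=\bigoplus_cT^{\mu_i(y)-\|c\|}\mO Z^c.
\end{align*}
The $Z_j$ depend on $y$, but $\mathcal B$ does not. Our $\Phi$ lies in
$\mathcal A$. By Lemma~\ref{lem:local} we need it to lie in $\mathcal C_y$ for
every $y$ with $\mu_i(y)>0$. It takes $\sum_c(M-b-|c|)^+$ linear conditions to
put an element of $\mathcal A$ in $\mathcal B$, and $\sum_c(b+\mu_i(y)-M)^+$
conditions to put an element of $\mathcal B$ in $\mathcal C_y$. Define
$$\varphi(c,b)=k|c|+n(M-b-|c|)^+
+\sum_i\sum_{y:\,\mu_i(y)>0}(b+\mu_i(y)-M)^+.$$
It is enough to find $W\leq2d^2$ for which the mean of $\varphi$ over
$\|c\|\leq W$ is at most $d(k\ln d+4n)$.

We average over $W$, using the conditioning device for random partitions of
\cite{Fr}. Let $c_0,\dots,c_{d-1},b$ be independent geometric random variables
on $\N_0$, with ratio $z^{j+1}$ for $c_j$ and ratio $z$ for $b$. Put
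$W=\|c\|+b$. The probability of $(c,b)$ is proportional to $z^W$. So, given
$W$, the vector $c$ is uniform on $\|c\|\leq W$.

A geometric variable of ratio $z^l$ has mean at most $d/l$ and variance
$z^l/(1-z^l)^2\leq d^2/l^2$. Thus $\E|c|\leq d(\ln d+1)$. Next,
$$\E z^{|c|}=\prod_{l=1}^d\frac{1-z^l}{1-z^{l+1}}=\frac{1-z}{1-z^{d+1}}
\leq\frac{e}{d(e-1)}.$$
As $a^+\leq de^{a/d-1}$ for all real $a$, and $e^{M/d}\leq d$, this gives
$\E(M-b-|c|)^+\leq d/(e-1)$. Finally, if $\mu_i(y)>0$ then
$$\E(b+\mu_i(y)-M)^+=\frac{z^{M-\mu_i(y)+1}}{1-z}\leq de^{1/d}\pi_i(y).$$
Adding up and using $k\leq n$, we obtain $\E\varphi\leq d(k\ln d+3n)$.

The variable $W$ has mean at most $d^2+d$ and variance at most $(d+1)d^2$. By
Chebyshev's inequality,
$$\Pr(W>2d^2)\leq\frac{d+1}{(d-1)^2}\leq\frac2{d+2}.$$
Since $\varphi\geq0$, some value $W\leq2d^2$ satisfies
$$\E(\varphi\mid W)\leq(d+2)(k\ln d+3n)\leq d(k\ln d+4n),$$
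where the last step uses $2(\ln d+3)\leq d$.
\end{proof}

\section{The span of the interpolating polynomials}
\label{sec:span}

Here we prove that the derivatives can be eliminated when the noise is random.
We first attach to the interpolation problem a twisted height, in the sense of
\cite{RT}. For $0\neq\Phi\in V$ let
\begin{align*}
\omega_i(\Phi,\pi)&=\min\Bigl\{v_{P_i}(\Phi),\
\min_y\bigl(w_{i,y}(\Phi)-\mu_i(y)\bigr)\Bigr\},\\
H_\pi(\Phi)&=\rho(\Phi)-\sum_i\omega_i(\Phi,\pi)-\sum_Pv_P(\Phi)\deg P,
\end{align*}
where $P$ runs over the places other than $Q,P_1,\dots,P_n$. Observe that
\begin{equation}\label{eq:omega}
v_{P_i}(\Phi)-M\leq\omega_i(\Phi,\pi)\leq v_{P_i}(\Phi).
\end{equation}
Let $U_\tau(\pi)$ be the $F$-span of the $\Phi$ with $H_\pi(\Phi)\leq\tau$. We
write $\dist(\pi,\pi')$ for the number of indices with $\pi_i\neq\pi'_i$.

Two substitutions act $F$-linearly on $V$. For $f\in L(kQ)$, let $\Phi_f$ be
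obtained from $\Phi$ by $Y_j\mapsto Y_j-\partial_jf$. For a non-zero
$u\in\F[x]$ of degree less than $d$, let $\Phi^u$ be obtained by
$Y_j\mapsto\sum_{l\leq j}\partial_l(u)Y_{j-l}$. Then $\Phi_f[h]=\Phi[h-f]$ and
$\Phi^u[h]=\Phi[uh]$. Define $\pi^u$ by $\pi^u_i(y)=\pi_i(y/u(P_i))$ if
$u(P_i)\neq0$, and $\pi^u_i=\pi_i$ otherwise.

\begin{lemma}\label{lem:height}
\mbox{}
\begin{enumerate}
\item $I_\tau(\pi)\subseteq U_\tau(\pi)$, and $U_\tau(\pi)$ is contained in the
$F$-span of $I_{\tau+g}(\pi)$.
\item $U_\tau(\pi)\subseteq U_{\tau'}(\pi')$ whenever
$\tau'\geq\tau+M\dist(\pi,\pi')$.
\item Let $\pi^0_i(y)=\pi_i(y+f(P_i))$. If $\Phi\in U_\tau(\pi^0)$ then
$\Phi_f\in U_\tau(\pi)$.
\item If $\Phi\in U_\tau(\pi^u)$ then $\Phi^u\in U_{\tau+dn}(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\mbox{}
\begin{enumerate}
\item A non-zero $\Phi\in I_\tau(\pi)$ has all $\omega_i$ and $v_P$
non-negative, so $H_\pi(\Phi)\leq\tau$. For an arbitrary $\Phi\neq0$, the
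divisor
$$\sum_i\omega_i(\Phi,\pi)P_i+\sum_Pv_P(\Phi)P+(H_\pi(\Phi)+g-\rho(\Phi))Q$$
has degree $g$. Its Riemann-Roch space contains some $a\neq0$, and then
$a\Phi\in I_{H_\pi(\Phi)+g}(\pi)$.

\item By (\ref{eq:omega}), changing one weight changes each height by at most
$M$.

\item Lemma~\ref{lem:delta} gives $\rho(\Phi_f)\leq\rho(\Phi)$ and
$v_P(\Phi_f)\geq v_P(\Phi)$ for all $P\neq Q$. Moreover
$w_{i,y+f(P_i)}(\Phi_f)=w_{i,y}(\Phi)$. Hence
$H_\pi(\Phi_f)\leq H_{\pi^0}(\Phi)$ for $\Phi\neq0$, and we conclude by
linearity.

\item In the same way $\rho(\Phi^u)\leq\rho(\Phi)+2d^2\rho(u)$ and
$v_P(\Phi^u)\geq v_P(\Phi)$ for all $P\neq Q$. If $u(P_i)\neq0$ then
$w_{i,y}(\Phi^u)\geq w_{i,u(P_i)y}(\Phi)$, and so
$\omega_i(\Phi^u,\pi)\geq\omega_i(\Phi,\pi^u)$. There are at most $\rho(u)$
other indices, and for them this inequality fails by at most $M$, by
(\ref{eq:omega}). Hence
$$H_\pi(\Phi^u)-H_{\pi^u}(\Phi)\leq(2d^2+M)\rho(u)\leq3d^3\lambda_1\leq dn,$$
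and again we conclude by linearity.
\end{enumerate}
\end{proof}

The next lemma is an explicit instance of the Lie-Kolchin theorem.

\begin{lemma}\label{lem:orbit}
If $0\neq\Phi\in V$, then the $F$-span of the polynomials $\Phi^u$ contains
$Y_0^j$ for some $j\geq0$.
\end{lemma}

\begin{proof}
Take new indeterminates $B_0,\dots,B_{d-1}$ and substitute
$Y_j\mapsto\sum_{l\leq j}B_lY_{j-l}$ in $\Phi=\sum a_cY^c$. The result is
$\sum_cB^c\Psi_c$, with $\Psi_c\in V$ and $|c|\leq2d^2$. For
$u=\sum_{l<d}u_lx^l$ it specializes to $\Phi^u$ at
$B_j=\sum_lu_l\partial_j(x^l)$. This linear change from the $u_l$ to the $B_j$
is triangular with diagonal entries $\Delta^j$, hence invertible over $F$.

An $F$-linear form on $V$ that kills all the $\Phi^u$ thus gives a polynomial in
$u_0,\dots,u_{d-1}$, of degree at most $2d^2$, that vanishes on $(\F^*)^d$. By
(\ref{eq:field}) this polynomial is zero, so the form kills every $\Psi_c$.
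Therefore all the $\Psi_c$ lie in the span.

Choose $c$ with $a_c\neq0$ and $\langle c\rangle$ as large as possible. The
substitution turns $Y^{c'}$ into a sum of terms $B^\alpha Y^\beta$ with
$\langle\alpha\rangle+\langle\beta\rangle=\langle c'\rangle$. If $a_{c'}\neq0$
and $\alpha=c$, then $\langle\beta\rangle=0$. But the part of the image of
$Y^{c'}$ that is free of $Y_1,\dots,Y_{d-1}$ is $B^{c'}Y_0^{|c'|}$. So
$\Psi_c=a_cY_0^{|c|}$.
\end{proof}

Lemma~\ref{lem:height}.4 relates different inputs. To combine it with
Lemma~\ref{lem:orbit} we need one $\Phi$ that serves for most inputs. We use the
following consequence of the bounded differences inequality \cite{McD}. If an
event $\mathcal E$ in a product of $n$ finite probability spaces has
probability at least $1/10$, then
\begin{equation}\label{eq:concentration}
\Pr\bigl(\dist(\pi,\mathcal E)>2\sqrt n+r\bigr)\leq e^{-2r^2/n}
\quad\mbox{for all }r\geq0.
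\end{equation}
Indeed, $\dist(\pi,\mathcal E)$ deviates from its mean by $r$ or more, in a
given direction, with probability at most $e^{-2r^2/n}$. The lower tail shows
that the mean is at most $\sqrt{(n/2)\ln10}$, and the upper tail then gives
(\ref{eq:concentration}). All random weights are assumed to take finitely many
values.

\begin{lemma}\label{lem:stable}
If $\pi_1,\dots,\pi_n$ are independent random weights, then there is a fixed
non-zero $\Phi\in V$ that lies in $U_{\tau_0+12MN\sqrt n}(\pi)$ with
probability at least $1/10$.
\end{lemma}

\begin{proof}
Call two tuples {\it close} if their distance is at most $4\sqrt n$. By
(\ref{eq:concentration}), the tuples close to an event of probability at least
$1/10$ have probability at least $9/10$. Write
$U^{(j)}(\pi)=U_{\tau_0+4jM\sqrt n}(\pi)$. If $\pi$ and $\pi'$ are close, then
$U^{(j)}(\pi)\subseteq U^{(j+1)}(\pi')$ by Lemma~\ref{lem:height}.2.

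Let $N_j$ be the largest integer with $\Pr(\dim U^{(j)}\geq N_j)\geq1/2$. By
Theorem~\ref{th:interpolation} and Lemma~\ref{lem:height}.1,
$$1\leq N_0\leq N_3\leq\dots\leq N_{3N}\leq N.$$
So $N_j=N_{j+3}$ for some $j\leq3N-3$. The events $\dim U^{(j)}\geq N_j$ and
$\dim U^{(j+3)}\leq N_j$ both have probability at least $1/2$. The set
$\mathcal G$ of tuples close to both has probability at least $8/10$, and for
$\pi\in\mathcal G$ we have
$$N_j\leq\dim U^{(j+1)}(\pi)\leq\dim U^{(j+2)}(\pi)\leq N_j.$$
Thus $U^{(j+1)}=U^{(j+2)}$ on $\mathcal G$. It follows that close elements of
$\mathcal G$ have the same space $U^{(j+1)}$.

Partition $\mathcal G$ according to this space. If all the classes had
probability less than $1/10$, then some union $\mathcal G'$ of classes would
have probability between $1/10$ and $2/10$. No element of
$\mathcal G\setminus\mathcal G'$ would be close to $\mathcal G'$, although these
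elements have probability at least $6/10$. This is a contradiction. So some
class has probability at least $1/10$, and we take a non-zero $\Phi$ in its
space.
\end{proof}

We say that a random weight $\pi_i$ is {\it symmetric about} $y_0\in\F$ if the
distribution of the function $y\mapsto\pi_i(y_0+ay)$ is the same for all
$a\in\F^*$.

\begin{theorem}\label{th:power}
Let $f\in L(kQ)$ and let $\pi_1,\dots,\pi_n$ be independent random weights, with
$\pi_i$ symmetric about $f(P_i)$. There is $j\geq0$ such that, for every
$r\geq0$,
$$\Pr\bigl((Y_0-f)^j\in U_{d(k\ln d+7n)+Mr}(\pi)\bigr)\geq1-e^{-2r^2/n}.$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:height}.3 we may assume $f=0$. Then every $\pi^u$ has the same
distribution as $\pi$.

Take $\Phi$ from Lemma~\ref{lem:stable} and put
$\tau_1=\tau_0+M(13N+2)\sqrt n$. By Lemma~\ref{lem:height}.2 and
(\ref{eq:concentration}), applied with $N\sqrt n$ in place of $r$, we have
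$\Phi\in U_{\tau_1}(\pi)$ with probability at least $1-e^{-2N^2}$.

By Lemma~\ref{lem:orbit}, some $Y_0^j$ is an $F$-linear combination of the
$\Phi^u$, with $u$ in a fixed set of at most $N$ polynomials. With probability
at least $1-Ne^{-2N^2}\geq1/10$, we have $\Phi\in U_{\tau_1}(\pi^u)$ for all
these $u$ at once. In that event $Y_0^j\in U_{\tau_1+dn}(\pi)$, by
Lemma~\ref{lem:height}.4.

A second use of Lemma~\ref{lem:height}.2 and (\ref{eq:concentration}) shows
that, with probability at least $1-e^{-2r^2/n}$, we have $Y_0^j\in U_\tau(\pi)$
for
$$\tau=\tau_0+dn+M(13N+4)\sqrt n+Mr.$$
By (\ref{eq:N}) and (\ref{eq:standing}),
$(13N+4)\ln d\leq17e^{4d}\ln d\leq\sqrt n$. So the third term is at most $dn$.
\end{proof}

\section{The decoder}
\label{sec:decoder}

The decoder is the following. On input $\pi'$, run through
$\tau=0,1,\dots,Mn$. Intersect the $F$-span of $I_\tau(\pi')$ with $F[Y_0]$ and,
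if the intersection is not zero, let $\Gamma_\tau$ be the monic greatest common
divisor of its elements. As soon as $\Gamma_\tau=(Y_0-h)^j$ for some $j\geq1$
and $h\in L(kQ)$, return $h$.

As is customary, data that depend only on the code are prepared beforehand. We
need a basis of $L(MnQ)$ with distinct pole orders, the expansions of this basis
and of $\Delta$ modulo $T^{3d^2}$ at the good places, and the expansions of the
basis to precision $e^{O(d)}n$ at one of them. For the tower with $q$ fixed they
can be found in polynomial time \cite{SAKSD,He}. The input is given by its
non-zero multiplicities, fewer than $d$ for each index. The inverse of the
Frobenius map of $\F$ counts as a field operation.

\begin{theorem}\label{th:decoder}
Assume {\rm(\ref{eq:standing})}.
\begin{enumerate}
\item Let $f\in L(kQ)$, let $\pi_1,\dots,\pi_n$ be independent random weights
with $\pi_i$ symmetric about $f(P_i)$, and let $r\geq0$. With probability at
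least $1-e^{-2r^2/n}$, the decoder returns $f$ on every input $\pi'$ such that
$$\sigma(f,\pi')\geq\bigl(k+r+\dist(\pi,\pi')\bigr)\ln d+8n.$$
\item The decoder uses $e^{O(d)}n^3$ operations in $\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
\mbox{}
\begin{enumerate}
\item Suppose that the event in Theorem~\ref{th:power} occurs, and let $\pi'$ be
as in the statement. Put
$$\tau^*=\lfloor d(k\ln d+7n)+M(r+\dist(\pi,\pi'))\rfloor+g.$$
By parts 1 and 2 of Lemma~\ref{lem:height}, $(Y_0-f)^j$ lies in the $F$-span of
$I_{\tau^*}(\pi')$. Since $M\leq d\ln d$, we have
$\tau^*\leq d\,\sigma(f,\pi')-dn+g$. Lemma~\ref{lem:vanish} shows that
$\tau^*<Mn$, and that $\Gamma_\tau(f)=0$ for every $\tau\leq\tau^*$ at which
$\Gamma_\tau$ is defined. So up to step $\tau^*$ nothing other than $f$ can be
returned. Finally, $\Gamma_{\tau^*}$ divides $(Y_0-f)^j$ and vanishes at $f$.
Hence it is a positive power of $Y_0-f$, and the decoder stops by step $\tau^*$.

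\item An element of $I_{Mn}(\pi')$ is described by at most $N(Mn+1)$ unknowns in
$\F$. The conditions at $P_i$ involve only its coefficients modulo $T^M$, and
Lemma~\ref{lem:local} lets us write them as at most $NM$ linear equations. Order
the unknowns by the value of $\rho$. One Gaussian elimination, of cost
$e^{O(d)}n^3$, gives a basis of $I_{Mn}(\pi')$ that has a basis of each
$I_\tau(\pi')$ as an initial segment.

We go through this basis and keep the elements that are $F$-independent of the
previous ones, which is decided by bordering a non-zero minor. The span changes
at most $N$ times. Each time, its intersection with $F[Y_0]$ and then
$\Gamma_\tau$ are found by linear algebra over $F$ in dimension $e^{O(d)}$, the
latter from a Sylvester matrix. All the minors that occur are in $A$ and have
pole order $e^{O(d)}n$. Such a function is determined by its expansion at one
place to a precision exceeding its pole order. So every minor can be computed
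without divisions, and tested for zero, in $e^{O(d)}n^2$ operations. There are
$e^{O(d)}n$ of them.

Let $p$ be the characteristic and write $\deg\Gamma_\tau=j=p^aj'$ with
$p\nmid j'$. If $\Gamma_\tau=(Y_0-h)^j$, then the coefficient of $Y_0^{j-p^a}$
is $-j'h^{p^a}$. This gives the expansion of the only candidate $h$. We look for
it in $L(kQ)$ by solving a linear system, and then check the identity on the
expansions.
\end{enumerate}
\end{proof}

\section{Memoryless channels and the order bound}
\label{sec:tower}

The cost of Theorem~\ref{th:decoder} is exponential in $d$, and likelihoods
below $1/d$ do not contribute to the score. To handle noise whose entropy is a
constant fraction of $\ln|\F|$, we need $d$ to be a power of $|\F|$. This calls
for long codes over a fixed field with $n/g$ as large as possible.

From now on $F=\mF^m$ and $\F=\F_{q^2}$, with $q>e^{12}$ and $m\geq q$. Take
$d=\lfloor(q-1)/20\rfloor$. By (\ref{eq:tower}), the conditions
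(\ref{eq:standing}) hold for $0\leq k\leq n$, and $4g\leq0.4\,n/\ln q$. We have
$q/21\leq d\leq q$ and $8+\ln21<11.1$. So the inequality in
Theorem~\ref{th:decoder} is implied by
\begin{equation}\label{eq:criterion}
\sum_{i=1}^n\log_q^+\bigl(q\,\pi'_i(f(P_i))\bigr)
\geq k+r+\dist(\pi,\pi')+\frac{11.1\,n}{\ln q}.
\end{equation}
The base of these logarithms is $q$ and not $q^2$ because $n/g$ is about $q$.
This is the source of the factor $2$ in $1-2H$, and by the Drinfeld-Vl\u adu\c t
bound no other tower has a larger limit of $n/g$.

\begin{theorem}\label{th:channel}
Consider a discrete memoryless channel with input alphabet $\F_{q^2}$, and let
$K=\E\log_q^+(q\,p(\sX|\sY))$ for a uniform input $\sX$. Suppose that $k<n$ and
that $E_k$ has rate at most $K-12/\ln q$. Choose $a_i\in\F^*$ and $b_i\in\F$
uniformly and independently, make them known to the decoder, and send
$f\in L(kQ)$ as
$$\bigl(a_1f(P_1)+b_1,\dots,a_nf(P_n)+b_n\bigr).$$
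Then $f$ is recovered in $e^{O(q)}n^3$ operations, with probability at least
$1-2\exp(-n/(8\ln^2q))$.
\end{theorem}

\begin{proof}
Let $\sX_i=a_if(P_i)+b_i$ and let $\sY_i$ be the corresponding output. The pairs
$(\sX_i,\sY_i)$ are independent copies of $(\sX,\sY)$, and they are independent
of the $a_i$. Give the decoder the weights $\pi_i(y)=p(a_iy+b_i|\sY_i)$. Then
$$\pi_i(f(P_i)+y)=p(\sX_i+a_iy|\sY_i),$$
so $\pi_i$ is symmetric about $f(P_i)$.

Take $\pi'=\pi$ and $r=n/(4\ln q)$. The left side of (\ref{eq:criterion}) is a
sum of $n$ independent variables with values in $[0,1]$ and mean $K$. By
Hoeffding's inequality it is at least $Kn-r$, except with probability
$e^{-2r^2/n}$. Since $\dim E_k>k-g$, we have $k\leq Kn-12n/\ln q+g$. As
$2r+g\leq0.9\,n/\ln q$, inequality (\ref{eq:criterion}) follows, and
Theorem~\ref{th:decoder} applies.
\end{proof}

By Markov's inequality, almost every choice of the $a_i$ and $b_i$ can be fixed
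once and for all, with exponentially small average error probability. If the
channel adds to its input an independent noise, as in the binary example of the
introduction, the same proof works with $b_i=0$. The code is then linear and
monomially equivalent to $E_k$. No change of coordinates is needed if the
posterior weights are already symmetric about the sent symbols and the
distribution of the score does not depend on them. For example, $E_k$ itself is
decoded at rate $1-\log_qL-12/\ln q$ when each symbol arrives hidden in a set of
$L$ candidates, the other $L-1$ being uniformly random.

\begin{theorem}\label{th:order}
Fix a word of $C_\ell$ and any $t$ of its positions. Erase some of these
positions, and add to the others independent errors, each uniform on $\F^*$ or
on $\F$. Then let an adversary, who knows everything, change at most $s$
positions. Suppose that
$$t+2s\leq\delta_\ell-\frac{12\,n}{\ln q}.$$
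Then a deterministic algorithm, depending only on $C_\ell$, recovers the word in
$e^{O(q)}n^3$ operations, with probability at least $1-\exp(-n/(2\ln^2q))$.
\end{theorem}

\begin{proof}
By \cite[Section 2.2]{St}, $C_\ell$ is the evaluation code of $L(G)$ for a
divisor $G$ of degree $n+2g-2-\lambda_\ell$ whose support avoids the $P_i$. We
may assume $\deg G\geq0$, for otherwise $C_\ell=0$. Put $k=\deg G+g$. From
$\delta_\ell\leq\ell+2\leq\lambda_\ell+2$ and $\delta_\ell\geq12n/\ln q\geq3g$
we get
$$k\leq n+3g-\delta_\ell\leq n.$$
The divisor $kQ-G$ has degree $g$, so there is a non-zero $\zeta\in L(kQ-G)$. It
is regular at all the $P_i$ and vanishes at no more than $g$ of them. If the
word is the evaluation of $h\in L(G)$, then $f=\zeta h$ lies in $L(kQ)$, and the
word is a fixed linear function of $f$.

To a received word $(y_1,\dots,y_n)$ attach weights as follows. The $i$th weight
is zero if position $i$ is erased or $\zeta(P_i)=0$. Otherwise it is the
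indicator function of $\zeta(P_i)y_i$. Let $\pi$ and $\pi'$ be the weights before
and after the adversary acts. The $\pi_i$ are independent and symmetric about
$f(P_i)$, and $\dist(\pi,\pi')\leq s$. The left side of (\ref{eq:criterion}) is
at least
$$n-t-s-g\geq k+s+(\delta_\ell-t-2s)-4g\geq k+s+\frac{11.6\,n}{\ln q}.$$
So (\ref{eq:criterion}) holds with $r=n/(2\ln q)$, and
Theorem~\ref{th:decoder} applies.
\end{proof}

Only the constant $12$ can be improved in the range of Theorem~\ref{th:order}.
The code $C_\ell$ has redundancy at most $\ell+1$, so if it is not zero its
minimum distance is at most $\delta_\ell+g$. A uniform symbol carries no more
information than an erasure. Hence no decoder succeeds on all words with
probability above $1/2$ once $t+2s\geq\delta_\ell+g$. Moreover, suppose that a
decoder corrects $t$ uniform non-zero errors with probability at least $1/2$,
for every word and every set of positions. Its decoding regions are disjoint, so
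$$\frac12\binom nt(q^2-1)^t\leq q^{2(\ell+1)}.$$
If $t/n$ stays away from $0$ and $1$ and $q$ is large, this forces
$t\leq\delta_\ell-\Omega(n/\ln q)$.

\begin{thebibliography}{99}

\bibitem{BCDZ} J. Brakensiek, Y. Chen, M. Dhar and Z. Zhang, Unique decoding of
Reed-Solomon and related codes for semi-adversarial errors, arXiv:2504.10399.

\bibitem{BCPZZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang and K. Z. Zheng,
Algorithmic list decoding of Reed-Solomon codes up to capacity,
arXiv:2609.08005.

\bibitem{BO} M. Bras-Amor\'os and M. E. O'Sullivan, The order bound on the
minimum distance of the one-point codes associated to a Garcia-Stichtenoth tower
of function fields, arXiv:cs/0609161.

\bibitem{FR} G.-L. Feng and T. R. N. Rao, Decoding algebraic-geometric codes up
to the designed minimum distance, {\it IEEE Trans. Inform. Theory} 39 (1993),
37--45.

\bibitem{Fr} B. Fristedt, The structure of random partitions of large integers,
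{\it Trans. Amer. Math. Soc.} 337 (1993), 703--735.

\bibitem{GS} A. Garcia and H. Stichtenoth, On the asymptotic behaviour of some
towers of function fields over finite fields, {\it J. Number Theory} 61 (1996),
248--273.

\bibitem{Go} D. M. Goldschmidt, {\it Algebraic Functions and Projective Curves},
Springer, 2003.

\bibitem{GuSu} V. Guruswami and M. Sudan, Improved decoding of Reed-Solomon and
algebraic-geometry codes, {\it IEEE Trans. Inform. Theory} 45 (1999),
1757--1767.

\bibitem{GX} V. Guruswami and C. Xing, Optimal rate list decoding over bounded
alphabets using algebraic-geometric codes, {\it J. ACM} 69 (2022).

\bibitem{HKS} P. Harsha, M. Kumar and R. Saptharishi, Reed-Solomon codes at
capacity: algorithmic list-decoding and proximity gaps, arXiv:2610.08610.

\bibitem{He} F. Hess, Computing Riemann-Roch spaces in algebraic function fields
and related topics, {\it J. Symbolic Comput.} 33 (2002), 425--445.

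\bibitem{HLP} T. H{\o}holdt, J. H. van Lint and R. Pellikaan, Algebraic geometry
codes, in {\it Handbook of Coding Theory}, North-Holland, 1998, 871--961.

\bibitem{Je} F. G. Jeronimo, Algorithmic list decoding at capacity and optimal
proximity gaps for Reed-Solomon codes, arXiv:2609.05870.

\bibitem{KV} R. Koetter and A. Vardy, Algebraic soft-decision decoding of
Reed-Solomon codes, {\it IEEE Trans. Inform. Theory} 49 (2003), 2809--2825.

\bibitem{Ko} S. Kopparty, List-decoding multiplicity codes, {\it Theory Comput.}
11 (2015), 149--182.

\bibitem{MT} I. M\'arquez-Corbella and J.-P. Tillich, Attaining capacity with
algebraic geometry codes through the $(U|U+V)$ construction and Koetter-Vardy
soft decoding, arXiv:1701.07112.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in {\it Surveys
in Combinatorics}, Cambridge University Press, 1989, 148--188.

\bibitem{Pa} I. Panaccione, Attaining Sudan's decoding radius with no genus
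penalty for algebraic geometry codes, arXiv:2103.11188.

\bibitem{PRS} S. Puchinger, J. Rosenkilde and G. Solomatov, Improved power
decoding of algebraic geometry codes, in {\it Proc. IEEE ISIT}, 2021.

\bibitem{RT} D. Roy and J. L. Thunder, An absolute Siegel's lemma, {\it J. Reine
Angew. Math.} 476 (1996), 1--26.

\bibitem{RU} A. Rudra and S. Uurtamo, Two theorems on list decoding, in
{\it Proc. APPROX-RANDOM}, 2010.

\bibitem{SAKSD} K. W. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth and
V. Deolalikar, A low-complexity algorithm for the construction of
algebraic-geometric codes better than the Gilbert-Varshamov bound, {\it IEEE
Trans. Inform. Theory} 47 (2001), 2225--2241.

\bibitem{St} H. Stichtenoth, {\it Algebraic Function Fields and Codes}, second
edition, Springer, 2009.

\bibitem{Zhu} M. Zhu, Superpolynomial lists for Reed-Solomon codes over binary
extension fields, arXiv:2610.15815.

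\end{thebibliography}

\end{document}
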